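\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Eu}{Eu}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
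\newtheorem{NotationDiscussion}[Theorem]{Notation and Discussion}

\begin{document}

\title{Behrend function of monomial ideals and lattice cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polini, Sammartano, and Ulrich found four formulas for the Behrend function of a
zero-dimensional monomial scheme. We give a short elementary proof of their theorem.
The associated graded ring of a monomial ideal has a basis indexed by $\bN^n$, and
we show that its localization at a minimal prime has a basis indexed by the cosets
of a sublattice of $\bZ^n$. The argument uses neither the normalized Rees ring nor
multiplicity theory, and it applies to monomial ideals of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

Behrend \cite{Beh} attached to each complex scheme $X$ of finite type an
integer-valued constructible function $\nu_X$, and used it to write
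Donaldson--Thomas invariants as weighted Euler characteristics. Its definition
involves the multiplicities of the components of the normal cone of $X$ in a
smooth ambient scheme. These can be hard to find even when $X$ has only one point.

Graffeo and Ricolfi \cite{GR} computed $\nu_X$ for several families of fat points
in the plane. Polini, Sammartano, and Ulrich \cite{PSU} then treated all
zero-dimensional monomial ideals in any number of variables. In independent work,
Rezaee \cite{Rez} gave formulas that also cover positive dimension. The purpose of
this note is to prove the main theorem of \cite{PSU} by a direct count.

\subsection*{Main results}
Let $I\subset R=\bC[x_1,\ldots,x_n]$ be a nonzero proper monomial ideal, and let
$F_1,\ldots,F_r$ be the non-coordinate facets of its Newton polyhedron. Let
$L_i\subset\bZ^n$ be the group generated by the points $a\in F_i\cap \bN^n$ with
$x^a\in I$. We show that $G=\gr_I(R)$ has one minimal prime $\fP_i$ for each
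$F_i$, and that the length of $G_{\fP_i}$ is
\[
\lambda(G_{\fP_i})=[\bZ^n:L_i]
\]
(Propositions~\ref{PropPrimes} and~\ref{PropLength}). This determines the Behrend
function of $\Spec(R/I)$ (Theorem~\ref{ThmIndex}). If $I$ is zero-dimensional,
its only value is
\begin{equation}\label{EqIntro}
\nu_I=\sum_{i=1}^r\,[\bZ^n:L_i].
\end{equation}
The summands in the four formulas of \cite[Theorem~4.13]{PSU} are four ways of
writing the index $[\bZ^n:L_i]$. We verify this for each of them, and so obtain
that theorem in full (Theorem~\ref{ThmMain}).

The idea is as follows. The initial forms $\xi_u$ of the monomials $x^u$ are a
basis of $G$. If $F_i$ has equation $v_i=d_i$, call $v_i(u)-d_i\ord_I(x^u)$ the
\emph{defect} of $u$. The $\xi_u$ of positive defect span $\fP_i$, and those of
defect zero span a subring isomorphic to $G/\fP_i$. Choosing a vector of least
defect in each coset of $L_i$ gives a basis of $G_{\fP_i}$ over its residue field.

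\subsection*{Earlier proofs and related ideas}
The proof in \cite{PSU} passes to the normalized Rees ring and writes each length
as the value of a Rees valuation on $I$ times the degree of a residue field
extension. It then identifies the larger field with the quotient field of an
Ehrhart ring, and obtains the degree from a theorem on multiplicities of monomial
subrings \cite[Theorem~9.3.25]{Vil}. In \cite{Rez}, each length is written as the
degree of a primary component divided by the degree of its radical, and the
components are matched with facets by induction. The proof below needs none of
these steps. Our contribution is this proof rather than the formula:
\eqref{EqIntro} is equivalent to the formulas of \cite{PSU}, and a formula by
greatest common divisors of $n\times n$ determinants, in all dimensions, is stated
in \cite[Theorem~B]{Rez}.

The ingredients have precedents in toric algebra. The ring $G$ is an
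$\cA$-graded algebra in the sense of Arnold and Sturmfels, and
Proposition~\ref{PropPrimes} is an instance of the description of such algebras by
polyhedral subdivisions \cite{StA}. Lattice indices are known to occur as
multiplicities in toric degenerations \cite{St,KSZ}. Minimizing a cost in each
coset of a lattice is the idea of Gomory's group relaxation \cite{Gom}; see
\cite{HT} for its connection with initial ideals. The rounding argument in
Proposition~\ref{PropTranslate} is Khovanskii's \cite{Kho}. We do not assume any
result from these sources.

\subsection*{Organization of the paper}
Section~\ref{SecIndex} contains the whole proof of \eqref{EqIntro}.
Section~\ref{SecLog} rewrites the index in terms of log matrices and volumes.
Section~\ref{SecOne} gives a short proof of the birationality theorem for weighted
Veronese subrings from \cite{PSU}, and treats ideals with one Rees valuation.

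\section{The Behrend function of a monomial ideal}\label{SecIndex}

In this section we find the minimal primes of the associated graded ring of a
monomial ideal and the lengths at these primes. We first recall why this is enough.
For $X=\Spec(R/I)$ with $R=\bC[x_1,\ldots,x_n]$ and $G=\gr_I(R)$, the definition in
\cite[Section~1]{Beh} reads
\begin{equation}\label{EqBehrend}
\nu_X=\sum_{\fP}(-1)^{\dim Z_\fP}\,\lambda(G_\fP)\,\Eu(Z_\fP).
\end{equation}
Here $\fP$ runs over the minimal primes of $G$, the subvariety $Z_\fP\subset X$ is
defined by the contraction of $\fP$ to $R$, and $\Eu$ is the local Euler
obstruction. If $Z$ is smooth, then $\Eu(Z)$ is its indicator function
$\mathbf 1_Z$ \cite{Mac}.

\begin{Notation}\label{NotFacets}
Let $k$ be a field and $I\subset R=k[x_1,\ldots,x_n]$ a nonzero proper monomial
ideal. We write $\bN=\bZ_{\ge0}$ and $E=\{a\in\bN^n : x^a\in I\}$. The Newton
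polyhedron $\NP(I)$ is the convex hull of $E$. Let $F_1,\ldots,F_r$ be its facets
that lie in no coordinate hyperplane. Each $F_i$ has an equation $v_i=d_i$, where
$v_i$ is a linear form with coprime nonnegative integer coefficients and $d_i$ is
a positive integer, and
\[
\NP(I)=\{u\in\bR^n_{\ge0} : v_i(u)\ge d_i \text{ for all } i\}.
\]
Let $L_i\subset \bZ^n$ be the group generated by $E_i=E\cap F_i$. It has finite
index, because the convex hull of $E_i$ is $F_i$, which spans $\bR^n$.
\end{Notation}

\begin{NotationDiscussion}\label{DiscDefect}
For $u\in\bN^n$, let $\ord(u)$ be the largest $j$ with $x^u\in I^j$, and let
$\xi_u$ be the class of $x^u$ in $I^{\ord(u)}/I^{\ord(u)+1}$. The $\xi_u$ form a
$k$-basis of $G=\gr_I(R)$. We have $\ord(u+w)\ge\ord(u)+\ord(w)$, and
$\xi_u\xi_w$ is $\xi_{u+w}$ if equality holds and $0$ otherwise. In terms of the
\emph{defect}
\[
\delta_i(u)=v_i(u)-d_i\ord(u),
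\]
this says that
\begin{equation}\label{EqProduct}
\delta_i(u+w)\le\delta_i(u)+\delta_i(w),\qquad
\xi_u\xi_w=\begin{cases}\xi_{u+w}&\text{if equality holds,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Write $u=a_1+\cdots+a_{\ord(u)}+w$ with $a_h\in E$ and $w\in\bN^n$. Then
\[
\delta_i(u)=\sum_h\,(v_i(a_h)-d_i)+v_i(w)\ \ge\ 0 .
\]
By \eqref{EqProduct}, $S_i=\{u\in\bN^n:\delta_i(u)=0\}$ is therefore a monoid.
If $a\in E_i$, then $\ord(a)\geq1$ and $\delta_i(a)\ge0$ force $\ord(a)=1$ and
$a\in S_i$. Conversely, if $u\in S_i$, then all $a_h$ lie in $E_i$ and $v_i(w)=0$.
In that case $a+w\in E_i$ for any $a\in E_i$, so $w\in L_i$ and $u\in L_i$. Thus
\begin{equation}\label{EqGroup}
E_i\subset S_i\subset L_i,\qquad\text{and hence}\qquad L_i=S_i-S_i .
\end{equation}

By \eqref{EqProduct}, the $\xi_u$ with $u\in S_i$ span a subring of $G$, which we
identify with the domain $k[S_i]$, and the $\xi_u$ with $u\notin S_i$ span an ideal
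$\fP_i$. Since $G=k[S_i]\oplus\fP_i$, this ideal is prime.
\end{NotationDiscussion}

\begin{Proposition}\label{PropPrimes}
The ideals $\fP_1,\ldots,\fP_r$ are distinct, and they are the minimal primes
of $G$.
\end{Proposition}

\begin{proof}
If $\fP_j\subset\fP_i$, then $E_i\subset S_i\subset S_j$. Every $a\in E_i$ then
satisfies $v_j(a)=d_j\ord(a)=d_j$, so $F_i\subset F_j$ and $i=j$.

It remains to show that $\bigcap_i\fP_i$ consists of nilpotent elements. It is
spanned by the $\xi_u$ for which $\rho=\min_i v_i(u)/d_i$ exceeds $\ord(u)$. For
such $u$, the point $u/\rho$ lies in $\NP(I)$, so it is a rational convex
combination of elements of $E$. Clearing denominators, we find $m\geq1$ such that
$mu$ is a sum of $m\rho$ elements of $E$. Then $\ord(mu)\ge m\rho>m\ord(u)$, and
so $\xi_u^m=0$.
\end{proof}

\begin{Proposition}\label{PropLength}
For each $i$, one has $\lambda(G_{\fP_i})=[\bZ^n:L_i]$.
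\end{Proposition}

\begin{proof}
Let $T=k[S_i]\setminus\{0\}$ and $K=\Quot(k[S_i])$. A prime $\fQ$ of $G$ that
avoids $T$ contains some $\fP_j$. Then $S_i\subset S_j$, so $j=i$ by
Proposition~\ref{PropPrimes}, and $\fQ=\fP_i$ because $G=k[S_i]\oplus\fP_i$. Hence
$T^{-1}G=G_{\fP_i}$. This is a local $K$-algebra with residue field $K$, so it
suffices to find a $K$-basis indexed by $\bZ^n/L_i$.

Since $L_i$ has finite index, each coset $\gamma\in\bZ^n/L_i$ meets $\bN^n$. Choose
$u_\gamma\in\gamma\cap\bN^n$ of least defect. For $s\in S_i$, the vector
$s+u_\gamma$ lies in the same coset, so
\[
\delta_i(u_\gamma)\le\delta_i(s+u_\gamma)\le\delta_i(s)+\delta_i(u_\gamma)=\delta_i(u_\gamma).
\]
By \eqref{EqProduct}, we get $\xi_s\xi_{u_\gamma}=\xi_{s+u_\gamma}$. Different
pairs $(s,\gamma)$ give different vectors $s+u_\gamma$. Therefore the
$\xi_{u_\gamma}$ are linearly independent over $k[S_i]$, and their images in
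$T^{-1}G$ are linearly independent over $K$.

These images also span. Given $u\in\gamma\cap\bN^n$, by \eqref{EqGroup} there are
$s,s'\in S_i$ with $s+u=s'+u_\gamma$. Then $\xi_s\xi_u$ is either $0$ or
$\xi_{s'}\xi_{u_\gamma}$, so $\xi_u\in K\xi_{u_\gamma}$ in $T^{-1}G$.
\end{proof}

\begin{Theorem}\label{ThmIndex}
Use Notation~$\ref{NotFacets}$ with $k=\bC$, and let $X=\Spec(R/I)$. Let $Z_i$ be
the coordinate subspace defined by the variables $x_j$ whose coefficient in $v_i$
is positive. Then
\[
\nu_X=\sum_{i=1}^r(-1)^{\dim Z_i}\,[\bZ^n:L_i]\,\mathbf 1_{Z_i}.
\]
In particular, if $I$ is zero-dimensional, then $\nu_I=\sum_i\,[\bZ^n:L_i]$.
\end{Theorem}

\begin{proof}
A monomial $x^u$ has nonzero image under $R\to R/I\subset G\to G/\fP_i$ exactly
when $\ord(u)=\delta_i(u)=0$, that is, when $v_i(u)=0$. So $Z_{\fP_i}=Z_i$, which
is smooth. Now apply \eqref{EqBehrend} and Propositions~\ref{PropPrimes}
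and~\ref{PropLength}. If $I$ is zero-dimensional, each $Z_i\subset X$ is the origin.
\end{proof}

\begin{Example}
Let $I=(x^m,y^m,z^m,xy,xz,yz)$ with $m\ge3$. One facet carries $xy,xz,yz$, whose
exponents have determinant $\pm2$. The other three carry $x^m,xy,xz$ and its
images under permutations of the variables, each with determinant $\pm m$. Thus
$\nu_I=3m+2$.

For $I=(xy,xz,yz)$, the compact facet again has index $2$. There are three
unbounded non-coordinate facets, each of index $1$, and their $Z_i$ are the
coordinate axes. Thus $\nu_X(0)=2-3=-1$.
\end{Example}

\section{Log matrices and volumes}\label{SecLog}

We now express $[\bZ^n:L_i]$ through the invariants used in \cite{PSU}. Two
standard facts serve to translate their notation. The Rees valuations of $I$ are
the monomial valuations $x^u\mapsto v_i(u)$, so that $v_i(I)=d_i$
\cite[Section~10.3]{HS}. The monomials of $\overline{I^j}$ correspond to the
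lattice points of $j\NP(I)$ \cite[Proposition~1.4.6]{HS}.

\begin{Notation}\label{NotLog}
Assume that $I$ is zero-dimensional. Fix a facet $F=F_i$ and drop the index $i$.
All coefficients of $v$ are positive, so $F$ is a polytope, and it contains
finitely many points $a_1,\ldots,a_q$ of $E$. Set
\[
\cA=\{x^{a_h}\}_{h\geq 1},\qquad \cA'=\{x^{a_h}t\}_{h\geq1},\qquad
\cA''=\{x^{a_h-a_1}\}_{h\ge2},
\]
where $t$ is a new variable. The \emph{log matrix} of a set of Laurent monomials
has their exponents as columns. We write $|\cI_p(-)|$ for the greatest common
divisor of the $p\times p$ minors of a matrix, with $|\cI_0(-)|=1$.

Let $A=k[\cA]$, graded so that the elements of $\cA$ have degree one, and let
$e(A)$ be its multiplicity. Let $H=\bZ^n\cap\ker v$. The $(n-1)$-dimensional
volume $\vol(F)$ is normalized so that $H$ has covolume one.

Let $C=\bigoplus_{j\ge0}C_j$, where $C_j$ is spanned by the monomials of
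$\overline{I^j}$ of value $jd$, that is, by the $x^u$ with $u\in jF\cap\bZ^n$.
Write $C^{(s)}=\bigoplus_j C_{js}$. The \emph{birational Veronese index} is the
least $s\ge1$ with $\Quot(C^{(s)})=\Quot(k[C_s])$; its existence is checked below.
From now on $s$ denotes this index, and $\cC$ is the set of monomials in $C_s$.
\end{Notation}

\begin{Proposition}\label{PropTranslate}
With Notation~$\ref{NotLog}$, let $D\subset H$ be the group generated by the
differences $a_h-a_1$, and let $m=[H:D]$. Then:
\begin{enumerate}
\item[(a)] $[\bZ^n:L]=|\cI_n(\log\cA)|=dm$;
\item[(b)] $|\cI_n(\log\cA')|=|\cI_{n-1}(\log\cA'')|=m$;
\item[(c)] $|\cI_n(\log\cC)|=sd$;
\item[(d)] $(n-1)!\,\vol(F)/e(A)=m$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By the Smith normal form, if an integer matrix has rank $p$, then $|\cI_p(-)|$ is
the index of its column lattice in the group of all integer points of its real
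column space.

(a) The group $L=D\oplus\bZ a_1$ has index $m$ in
$H\oplus\bZ a_1=\{u\in\bZ^n: d\mid v(u)\}$. The latter has index $d$ in $\bZ^n$,
because $v(\bZ^n)=\bZ$.

(b) For $\cA''$, the index in question is that of $D$ in $H$. For $\cA'$, it is
that of $(D\times0)\oplus\bZ(a_1,1)$ in $(H\times0)\oplus\bZ(a_1,1)$.

(c) For $j\geq1$, the group $\Gamma_j=\{u\in\bZ^n: jd\mid v(u)\}$ has index $jd$.
The exponents of $C^{(j)}$ are the points of $\Gamma_j$ in the $n$-dimensional
cone over $F$, so they generate $\Gamma_j$. A monomial lies in the quotient field
of a monomial algebra if and only if its exponent lies in the group generated by
the exponents of that algebra. Hence $\Quot(C^{(j)})=\Quot(k[C_j])$ if and only if
$jF\cap\bZ^n$ generates $\Gamma_j$. This holds for large $j$, since $jF$ then
contains a lattice point together with its translates by a fixed basis of $H$. So
$s$ exists, and the column lattice of $\log\cC$ is $\Gamma_s$.

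(d) Let $f(j)$ be the number of points of $L\cap jF$. These correspond to the
points of $D\cap j(F-a_1)$, so $f(j)\sim j^{n-1}\vol(F)/m$ as $j\to\infty$. The
exponents of $A$ form the monoid $S=\sum_h\bN a_h$, and clearly
$\dim_kA_j\le f(j)$.

For the opposite bound, write $u\in L\cap jF$ as a nonnegative real combination of
the $a_h$ and round the coefficients down. This shows that $u\in S+B$, where $B$
is the finite set $L\cap\sum_h[0,1]a_h$. As $L=S-S$, there is $w\in S$ with
$w+B\subset S$; say $v(w)=cd$. Then $u+w\in S$, so $f(j)\le\dim_kA_{j+c}$.
Therefore $\dim_kA_j\sim j^{n-1}\vol(F)/m$, which is the assertion.
\end{proof}

Restoring the index $i$, we arrive at the main theorem of \cite{PSU}.

\begin{Theorem}[{\cite[Theorem~4.13]{PSU}}]\label{ThmMain}
Let $I\subset\bC[x_1,\ldots,x_n]$ be a zero-dimensional monomial ideal. With
Notation~$\ref{NotLog}$ and with sums over the Rees valuations $v_i$ of $I$,
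\begin{align*}
\nu_I&=\sum_i v_i(I)\,\frac{(n-1)!\,\vol(F_i)}{e(A_i)}
      =\sum_i v_i(I)\,|\cI_n(\log\cA_i')|\\
     &=\sum_i v_i(I)\,|\cI_{n-1}(\log\cA_i'')|
      =\sum_i v_i(I)\,s_i\,\frac{|\cI_n(\log\cA_i)|}{|\cI_n(\log\cC_i)|}\,.
\end{align*}
All four sums agree term by term with $\sum_i|\cI_n(\log\cA_i)|$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{PropTranslate}, the $i$-th term of each sum is
$d_im_i=[\bZ^n:L_i]$. Apply Theorem~\ref{ThmIndex}.
\end{proof}

\section{Ideals with one Rees valuation}\label{SecOne}

If $I$ has a single Rees valuation, Theorem~\ref{ThmMain} gives
$\nu_I=|\cI_n(\log\cA)|$ at once. In \cite[Theorem~5.11]{PSU} this is deduced from
the statement that $k[R_M]\subset R^{(M)}$ is birational whenever the variables
have positive degrees dividing $M$. That statement is no longer needed here, but
it does evaluate the index for integrally closed $I$. We give a proof of its
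combinatorial form that avoids the two inductions in \cite{PSU}. It rests on the
familiar fact that the Koszul relations generate the syzygies of a unimodular row.

\begin{Proposition}[{\cite[Theorem~5.3]{PSU}}]\label{PropSimplex}
Let $\ell_1,\ldots,\ell_n$ and $M$ be positive integers with $\ell_j\mid M$ for all
$j$, and set $\ell(u)=\sum_j\ell_ju_j$. The solutions $u\in\bN^n$ of $\ell(u)=M$
generate the group $\{u\in\bZ^n: M\mid\ell(u)\}$.
\end{Proposition}

\begin{proof}
Dividing by $\gcd(\ell_1,\ldots,\ell_n)$, we may assume that $\sum_jc_j\ell_j=1$
for some integers $c_j$. Let $\Lambda$ be the group generated by the solutions.
It contains $p_j=(M/\ell_j)\mathbf e_j$, where the $\mathbf e_j$ are the standard
basis vectors, so it suffices to show that it contains $\bZ^n\cap\ker\ell$.

For $i\ne j$, the vector
$p_j+(\ell_j\mathbf e_i-\ell_i\mathbf e_j)/\gcd(\ell_i,\ell_j)$ is also a
nonnegative solution, since $M\ge\lcm(\ell_i,\ell_j)$. Hence
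$\ell_j\mathbf e_i-\ell_i\mathbf e_j\in\Lambda$. If $u\in\bZ^n$ and $\ell(u)=0$,
then
\[
u=\sum_{i,j}u_ic_j\,(\ell_j\mathbf e_i-\ell_i\mathbf e_j)\in\Lambda.\qedhere
\]
\end{proof}

\begin{Corollary}[{\cite[Corollary~5.13]{PSU}}]
Let $b_1,\ldots,b_n$ be positive integers and
$I=\overline{(x_1^{b_1},\ldots,x_n^{b_n})}\subset\bC[x_1,\ldots,x_n]$. Then
$\nu_I=\lcm(b_1,\ldots,b_n)$.
\end{Corollary}

\begin{proof}
Let $M=\lcm(b_1,\ldots,b_n)$ and $\ell_j=M/b_j$. These $\ell_j$ have greatest
common divisor one. The only non-coordinate facet of $\NP(I)$ is the simplex
$\{u\in\bR^n_{\geq0}:\ell(u)=M\}$, and all its lattice points belong to $E$. By
Proposition~\ref{PropSimplex} they generate a subgroup of index $M$, and
Theorem~\ref{ThmIndex} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beh} K.~Behrend, \emph{Donaldson--Thomas type invariants via microlocal
geometry}, Ann. of Math. (2) \textbf{170} (2009), 1307--1338.

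\bibitem{Gom} R.~E.~Gomory, \emph{On the relation between integer and noninteger
solutions to linear programs}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965),
260--265.

\bibitem{GR} M.~Graffeo and A.~T.~Ricolfi, \emph{On the Behrend function and the
blowup of some fat points}, Adv. Math. \textbf{415} (2023); arXiv:2202.06904.

\bibitem{HT} S.~Ho\c{s}ten and R.~R.~Thomas, \emph{Standard pairs and group
relaxations in integer programming}, J. Pure Appl. Algebra \textbf{139} (1999),
133--157.

\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings,
and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge Univ. Press, 2006.

\bibitem{KSZ} M.~M.~Kapranov, B.~Sturmfels, and A.~V.~Zelevinsky, \emph{Chow
polytopes and general resultants}, Duke Math. J. \textbf{67} (1992), 189--218.

\bibitem{Kho} A.~G.~Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and
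sums of finite sets}, Funct. Anal. Appl. \textbf{26} (1992), 276--281.

\bibitem{Mac} R.~D.~MacPherson, \emph{Chern classes for singular algebraic
varieties}, Ann. of Math. (2) \textbf{100} (1974), 423--432.

\bibitem{PSU} C.~Polini, A.~Sammartano, and B.~Ulrich, \emph{Behrend function and
blowup algebras}, arXiv:2608.04713 (2026).

\bibitem{Rez} F.~Rezaee, \emph{A quotient formula for the Behrend function},
arXiv:2611.18432 (2026).

\bibitem{St} B.~Sturmfels, \emph{Gr\"obner bases of toric varieties}, T\^ohoku
Math. J. \textbf{43} (1991), 249--261.

\bibitem{StA} B.~Sturmfels, \emph{The geometry of $A$-graded algebras},
arXiv:alg-geom/9410032 (1994).

\bibitem{Vil} R.~H.~Villarreal, \emph{Monomial algebras}, 2nd ed., CRC Press, 2015.

\end{thebibliography}

\end{document}
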